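\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
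\numberwithin{equation}{section}

\begin{document}

\title[The Hodge filtration of covers]{The Hodge filtration on the cohomology\\ of covers with cyclic wild inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective curve $X$ in characteristic~$p$. If the $p$-Sylow subgroups of $G$ are cyclic, the genus and the ramification data are known to determine each of the $G$-modules $H^0(X,\Omega_X)$, $H^1_{dR}(X)$ and $H^1_{cris}(X)$. We prove that they determine the crystalline cohomology together with its Hodge filtration, and that for odd $p$ over an algebraically closed field the cup product can be included. The result comes with a closed formula, and holds for every group provided that the wild inertia groups are cyclic. It is sharp in two respects. The Hodge filtration is determined for all $G$-curves only if the $p$-Sylow subgroups are cyclic, and the statement on cup products fails for $p=2$.
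\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a curve over a field $k$ of characteristic $p>0$, acted on by a finite group~$G$. When $p\nmid\#G$, the formula of Chevalley and Weil \cite{CW} expresses $H^0(X,\Omega_X)$ through the genus and the ramification data. By semisimplicity it then describes the whole Hodge--de Rham sequence
\begin{equation}\label{eqn:hdr}
0\to H^0(X,\Omega_X)\to H^1_{dR}(X)\to H^1(X,\cO_X)\to 0.
\end{equation}
For groups with cyclic $p$-Sylow subgroups, the \emph{terms} of \eqref{eqn:hdr} are still determined by the same data. Bleher, Chinburg and Kontogeorgis \cite{BCK} proved this for the outer terms, extending work of Valentini and Madan \cite{VM}. Garnek and Kontogeorgis \cite[Main Theorem]{GK} proved it for the middle term, and gave formulas when $G=\ZZ/p^n$ or the Sylow subgroup is normal of order~$p$. Recently Garnek \cite{Gcris} lifted their theorem to the module $H^1_{cris}(X)$ over $W[G]$, where $W=W(k)$, with a formula for $G=\ZZ/p^n$. For weakly ramified actions of arbitrary groups, coherent cohomology was studied by K\"ock \cite{Ko}.

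These results leave open how $H^0(X,\Omega_X)$ lies inside $H^1_{dR}(X)$. The sequence \eqref{eqn:hdr} rarely splits equivariantly \cite{Gsplit}. Moreover, the finiteness of the representation type is lost once a submodule is taken into account. For $G=\ZZ/p^n$, the classification of pairs consisting of a $k[G]$-module and a submodule is wild as soon as $p^n\ge7$ (see \cite{RS}). We show that the Hodge filtration is nevertheless determined by the ramification data. We work under the following condition on the lower ramification groups, which is automatic when the $p$-Sylow subgroups of $G$ are cyclic:
\begin{equation}\label{eqn:C}
\text{for every }P\in X(\bar k),\text{ the group }G_{P,1}\text{ is cyclic or }G_{P,2}=1.
\end{equation}

\begin{mainthm}
Let $G$ be any finite group. Let $X$, $X'$ be $G$-curves over a field $k$ of characteristic $p$ with the same genus and ramification data, satisfying \eqref{eqn:C}.
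\begin{enumerate}
\item The Hodge--de Rham sequences of $X$ and $X'$ are isomorphic as exact sequences of $k[G]$-modules.
\item If $k$ is perfect, there is a $W[G]$-isomorphism $H^1_{cris}(X)\to H^1_{cris}(X')$ whose reduction maps $H^0(X,\Omega_X)$ onto $H^0(X',\Omega_{X'})$.
\item If $k$ is algebraically closed and $p>2$, the isomorphism in \textup{(2)} can be chosen to preserve the cup product.
\end{enumerate}
\end{mainthm}

This contains the three determination theorems of \cite{BCK}, \cite{GK} and \cite{Gcris}, and the proof does not use them. It yields a closed formula for the filtered crystalline cohomology (Theorem~\ref{thm:formula}), and hence for each of the three modules. We also prove that the theorem is sharp in the following sense.

\begin{Theorem}\label{thm:sharp}
Let $k$ be algebraically closed of characteristic $p$.
\begin{enumerate}
\item The genus and the ramification data determine the sequence \eqref{eqn:hdr} for all $G$-curves over $k$ if and only if the $p$-Sylow subgroups of $G$ are cyclic.
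\item For $p=2$ and $G=\ZZ/8$, the conclusion of part \textup{(3)} of Main Theorem is false, already modulo~$2$.
\end{enumerate}
\end{Theorem}

For odd $p$, the necessity in (1) goes back to Garnek \cite{Gind}; for the Klein group compare \cite{BC}. We do not decide whether part (3) of Main Theorem holds for $p=2$ and cyclic Sylow subgroups of order $2$ or $4$.

The proof of Main Theorem runs as follows. The parts of $H^1_{cris}(X)$ of slopes $0$ and $1$ are controlled by \'etale cohomology. On the remaining part $M$, every vector fixed by a subgroup is a trace from that subgroup. Hence maps from the lattices $W[G]/W[G]\tr_D$ to the Hodge quotient $M/VM$ lift to $M$. A local computation and an iteration along the Verschiebung $V$ show that $M$ and $VM$ are themselves built from these lattices. Thus
\[
0\to VM\to M\to M/VM\to0
\]
is a projective resolution in a relative sense, and Schanuel's lemma makes it essentially unique.

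\subsection*{Outline of the paper}
Section~\ref{sec:notation} fixes notation and proves two lemmas valid for all actions. The algebraic uniqueness statement and the local building blocks are in Section~\ref{sec:rep}. Section~\ref{sec:local} computes the contribution of a ramified point, and Section~\ref{sec:main} derives the formula and Main Theorem. The two parts of Theorem~\ref{thm:sharp} occupy Sections~\ref{sec:noncyclic} and~\ref{sec:example}.

\section{Notation and preliminaries}\label{sec:notation}
A \emph{$G$-curve} is a smooth projective geometrically connected curve with a faithful action of $G$. We let $G$ act on functions and on cohomology from the left. The field $k$ is algebraically closed, except in the descent step of Section~\ref{sec:main}. We put $Y:=X/G$, and for $P\in X(k)$ we write:
\begin{itemize}
\item $G_P=G_{P,0}\supset G_{P,1}\supset\cdots$ for the lower ramification groups,
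\item $L_P$ for the completion of $k(X)$ at $P$, and $\fm_P$ for its valuation ideal,
\item $\theta_P$ for the fundamental character, by which $G_P$ acts on $\fm_P/\fm_P^2$,
\item $C_P$ for a complement of $G_{P,1}$ in $G_P$, and $c_P:=\#C_P$,
\item $\eta_P$ for the character $\theta_P^{\#G_{P,1}}$ of $C_P$.
\end{itemize}
Characters are identified with their Teichm\"uller lifts. Two $G$-curves have \emph{the same ramification data} if some $G$-equivariant bijection between their sets of ramified geometric points preserves all $G_{P,i}$ and $\theta_P$. For a subgroup $D$ we put $\tr_D:=\sum_{g\in D}g$ and $\widehat H^0(D,M):=M^D/\tr_DM$.

A \emph{lattice} is a $W[G]$-module that is free of finite rank over $W$. A \emph{filtered lattice} is a pair of lattices $\MM=(M,M')$ with $pM\subset M'\subset M$. We put
\[
\Fil\MM:=M'/pM,\qquad \gr\MM:=M/M'.
\]
The dual $\MM^\vee$ is $M^\vee$, filtered by the annihilator of $\Fil\MM$. To a lattice $M$ we attach the filtered lattice
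\[
\hyp(M):=(M,pM)\oplus(M^\vee,M^\vee).
\]
The Krull--Schmidt theorem holds for filtered lattices, since their endomorphism rings are finite $W$-algebras. Brackets $[\,\cdot\,]$ denote classes in Grothendieck groups with respect to direct sums, tensored with $\mathbb Q$. Objects with equal classes are thus isomorphic.

We use the following standard facts (see \cite{Oda} and \cite[II]{Il}). The lattice $M=H^1_{cris}(X)$ carries semilinear operators $F,V$ with $FV=VF=p$. On $M/pM=H^1_{dR}(X)$ we have $\ker F=\im V=H^0(X,\Omega_X)$. Our object of study is therefore the filtered lattice
\[
\HH(X):=(M,VM).
\]
The cup product is a perfect alternating form on $M$, for which $\Fil\HH(X)$ is Lagrangian. There is a functorial decomposition $M=M_{et}\oplus M_m\oplus M_{ll}$, where $F$ is bijective on $M_{et}$, $V$ is bijective on $M_m$, and both are nilpotent on $M_{ll}/pM_{ll}$. Here $M_{et}=H^1_{et}(X,\ZZ_p)\otimes W$, and the cup product identifies $M_m$ with $M_{et}^\vee$ and $M_{ll}$ with its own dual. Consequently
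\begin{equation}\label{eqn:slopes}
\begin{gathered}
\HH(X)\cong\hyp(M_{et})\oplus\HH_{ll}(X),\qquad \HH_{ll}(X):=(M_{ll},VM_{ll}),\\
\gr\HH_{ll}(X)=N(X),\qquad\Fil\HH_{ll}(X)\cong N(X)^\vee,
\end{gathered}
\end{equation}
where $N(X)$ is the Frobenius-nilpotent summand of $H^1(X,\cO_X)$.

Surjectivity of trace maps is also an ingredient of \cite{GK} and \cite{Gcris}. On $M_{ll}$ it holds with no hypothesis; compare \cite{CU} for \'etale $\ZZ/p$-covers.

\begin{Lemma}\label{lem:trace}
For every subgroup $D\subset G$ we have $\widehat H^0(D,M_{ll})=0$. If $D$ is normal, then $\tr_DN(X)\cong N(X/D)$ as $k[G/D]$-modules.
\end{Lemma}
\begin{proof}
Let $\pi:X\to Z:=X/D$. The maps $\pi^*$ and $\pi_*$ are adjoint, commute with $F$ and $V$, and satisfy $\pi^*\pi_*=\tr_D$. The kernel of $\pi^*$ on $M_{ll}(Z)/p$ is $F$-stable. It meets $\ker F\subset H^0(Z,\Omega_Z)$ trivially, because $\pi$ is separable. As $F$ is nilpotent, this kernel is zero. Hence $\pi^*:M_{ll}(Z)\to M_{ll}(X)$ is a split injection of $W$-modules, and its adjoint $\pi_*$ is onto. So $\tr_DM_{ll}=\pi^*M_{ll}(Z)$ is saturated in $M_{ll}$. It lies between $\#D\cdot M_{ll}^D$ and $M_{ll}^D$, and therefore equals $M_{ll}^D$.

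Since $\pi_*$ commutes with $V$, it is onto on both $\gr\HH_{ll}$ and $\Fil\HH_{ll}$. By duality $\pi^*$ is injective on $\gr\HH_{ll}$. This gives the second claim.
\end{proof}

Fix a finite non-empty $G$-stable set $S\subset X(k)$ containing all ramified points. Let $W[S]$ be the permutation lattice, with $W$ embedded diagonally. Part (1) of the next lemma is essentially due to Nakajima \cite{Na}. Part (2) is in the spirit of the local--global decompositions of \cite{Gpgp}.

\begin{Lemma}\label{lem:global}
\begin{enumerate}
\item There are a projective lattice $R$ and an exact sequence $0\to W[S]/W\to R\to M_{et}\to0$ such that
\[
H^1(X,\cO_X(-S))\cong R/pR\oplus N(X).
\]
\item The $k[G]$-module $\bigoplus_{P\in S}L_P/\fm_P$ is the direct sum of $H^1(X,\cO_X(-S))$ and a projective module.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $j:X^\circ:=X\setminus S\to X$ be the inclusion.

(1) The Artin--Schreier sequence $0\to j_!\FF_p\to\cO_X(-S)\to\cO_X(-S)\to0$ shows that $H^i_c(X^\circ,\FF_p)=0$ for $i\ne1$, and that $H^1_c(X^\circ,\FF_p)\otimes k$ is the Frobenius-bijective summand of $H^1(X,\cO_X(-S))$. The nilpotent summand is $N(X)$, since Frobenius is bijective on the kernel $k[S]/k$ of the surjection onto $H^1(X,\cO_X)$. For a $p$-Sylow subgroup $D$, the Hochschild--Serre spectral sequence of the \'etale cover $X^\circ\to X^\circ/D$ gives
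\[
H^1(D,H^1_c(X^\circ,\FF_p))=H^2_c(X^\circ/D,\FF_p)=0.
\]
So $H^1_c(X^\circ,\FF_p)$ is projective. By the vanishing in degrees $0$ and $2$, the module $R:=H^1_c(X^\circ,\ZZ_p)\otimes W$ is a lattice with reduction $H^1_c(X^\circ,\FF_p)\otimes k$. It is therefore projective. The required sequence is the localization sequence of $S\subset X$.

(2) As $X^\circ$ is affine and $H^0(X,\cO_X(-S))=0$, there is an exact sequence
\[
0\to\cO(X^\circ)\to\bigoplus_{P\in S}L_P/\fm_P\to H^1(X,\cO_X(-S))\to0.
\]
The action on $X^\circ$ is free, so $\cO(X^\circ)$ contains an element of trace $1$. Hence it is a projective, and so injective, $k[G]$-module, and the sequence splits.
\end{proof}

\section{Integral representation theory}\label{sec:rep}
In this section $D$ runs over the cyclic $p$-subgroups of $G$. Put $A_D:=W[G]/W[G]\tr_D$. Let $\cA$ be the class of direct summands of finite direct sums of copies of $W[G]$ and of the lattices $A_D$. These classes are preserved by induction from subgroups and by twisting with automorphisms of $W$. They are also preserved by duality, since the dual of $W[D]/(\tr_D)$ is the augmentation ideal, which for cyclic $D$ is isomorphic to $W[D]/(\tr_D)$.

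The sequence $0\to W[G/D]\to W[G]\to A_D\to0$ gives
\begin{equation}\label{eqn:ext}
\Hom_{W[G]}(A_D,M)=\ker(\tr_D|_M),\qquad\Ext^1_{W[G]}(A_D,M)=\widehat H^0(D,M).
\end{equation}
It also gives $\widehat H^0(D,A_{D'})\cong H^1(D,W[G/D'])=0$. So $\widehat H^0(D,-)$ vanishes on~$\cA$.

Call a map $M\to Q$ of finitely generated $W[G]$-modules an \emph{$\cA$-epimorphism} if every map from an object of $\cA$ to $Q$ lifts to $M$. Every $Q$ receives an $\cA$-epimorphism from an object of $\cA$: add up generators of the $W$-modules $\Hom_{W[G]}(W[G],Q)$ and $\Hom_{W[G]}(A_D,Q)$. By \eqref{eqn:ext}, a surjection is an $\cA$-epimorphism whenever all $\widehat H^0(D,-)$ vanish on its kernel.

We say that $Q$ is \emph{$\cA$-presented} if $Q\cong A/A'$ with $A'\subset A$ both in $\cA$. A filtered lattice $(M,M')$ is \emph{admissible} if $M,M'\in\cA$. The next lemma rests on the relative form of Schanuel's argument.

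\begin{Lemma}\label{lem:schanuel}
\begin{enumerate}
\item If $Q$ is $\cA$-presented and $B\in\cA$, then the kernel of any $\cA$-epimorphism $B\to Q$ lies in $\cA$. Direct summands of $Q$ are $\cA$-presented.
\item If $\MM_1,\MM_2$ are admissible, $\gr\MM_1\cong\gr\MM_2$ and $\Fil\MM_1\cong\Fil\MM_2$, then $\MM_1\cong\MM_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $i=1,2$ let $\alpha_i:M_i\to Q$ be $\cA$-epimorphisms with $M_i\in\cA$ and with kernels $M_i'$. Choose $\beta:M_2\to M_1$ with $\alpha_1\beta=\alpha_2$. The automorphism $(a,b)\mapsto(a+\beta b,b)$ of $M_1\oplus M_2$ maps $\ker(\alpha_1+\alpha_2)$ onto $M_1'\oplus M_2$. By symmetry we obtain an isomorphism of pairs
\begin{equation}\label{eqn:schanuel}
(M_1,M_1')\oplus(M_2,M_2)\cong(M_1,M_1)\oplus(M_2,M_2').
\end{equation}
This proves the first claim of (1). For the second, apply the first to a direct sum of $\cA$-epimorphisms onto the summands.

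In the situation of (2), write $\MM_i=(M_i,M_i')$. The maps $M_i\to\gr\MM_i$ are $\cA$-epimorphisms, so \eqref{eqn:schanuel} holds. Applying $\Fil$ and cancelling, we get $M_1/p\cong M_2/p$. As $M_2\to M_2/p$ is an $\cA$-epimorphism, this isomorphism lifts to a map $M_1\to M_2$, which is bijective by Nakayama's lemma. Now cancel $(M_1,M_1)\cong(M_2,M_2)$ in \eqref{eqn:schanuel}.
\end{proof}

For a Dieudonn\'e module, admissibility can be detected on the Hodge quotient.

\begin{Proposition}\label{prop:V}
Let $M$ be a lattice with $\widehat H^0(D,M)=0$ for all $D$. Let $V:M\to M$ be injective, $G$-equivariant, semilinear with respect to an automorphism of $W$, and nilpotent modulo $p$. If $M/VM$ is $\cA$-presented, then $M$ and $VM$ lie in $\cA$.
\end{Proposition}
\begin{proof}
The modules $V^iM$ and $Q_i:=V^iM/V^{i+1}M$ are twists of $M$ and of $M/VM$. Hence $Q_i$ is $\cA$-presented, and $V^iM\to Q_i$ is an $\cA$-epimorphism. Choose an $\cA$-epimorphism $\alpha:B_0\to M$ with $B_0\in\cA$, and put $B_i:=\alpha^{-1}(V^iM)$. Then $B_i\to V^iM$ is an $\cA$-epimorphism. So is the composite $B_i\to Q_i$, whose kernel is $B_{i+1}$. By Lemma~\ref{lem:schanuel}~(1) and induction, $B_i\in\cA$ for all $i$.

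For large $i$ we have $V^iM\subset\#G\cdot M$. If $s$ is a $W$-linear section of $\alpha$, then $(\#G)^{-1}\sum_g gsg^{-1}$ is defined on $V^iM$ and is an equivariant section of $B_i\to V^iM$. Thus $V^iM$ lies in $\cA$, and so do its twists $M$ and $VM$.
\end{proof}

For the rest of this section let $G=H\rtimes C$, where $H=\langle\sigma\rangle$ has order $q=p^n>1$ and $C$ is cyclic of order prime to $p$. Let $\chi:C\to\FF_p^\times$ describe the action on $H/H^p$. Choose $T\in k[H]$ with $T\equiv\sigma-1\bmod(\sigma-1)^2$ and $\rho T\rho^{-1}=\chi(\rho)T$ for $\rho\in C$. For a character $\psi$ of $C$ and $0\le b\le q$, let $U_b(\psi)$ be $k[T]/(T^b)$, with $C$ acting on $T^j$ by $\psi\chi^j$. Every $k[G]$-module, of finite dimension or not, is a direct sum of such modules: take a Jordan basis for $T$ consisting of eigenvectors of $C$. The modules $U_q(\psi)$ are projective, and
\begin{equation}\label{eqn:dual}
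U_b(\psi)^\vee\cong U_b(\psi^{-1}\chi^{1-b}).
\end{equation}
For $0\le t\le n$ let $H_t:=\langle\sigma^{p^t}\rangle$, and let $A_t(\psi)\in\cA$ be the quotient of the lattice $\Ind_C^G\psi$ by the image of $\tr_{H_t}$. In $k[H]$ we have $\tr_{H_t}=(\sigma-1)^{q-p^t}$, so $A_t(\psi)/p=U_{q-p^t}(\psi)$. In particular $A_n(\psi)=0$.

For $1\le f<q$ we define a filtered lattice $\EE_f(\psi)=(E,E')$ with $\gr\EE_f(\psi)=U_{q-f}(\psi)$ as follows.
\begin{itemize}
\item If $f=p^t$, then $E:=A_t(\psi)$ and $E':=pE$.
\item If $p^{t-1}<f<p^t$, then $E:=A_{t-1}(\psi)\oplus A_t(\psi\chi^{1-f})$, and $E'$ is the kernel of
\[
E\to U_{q-f}(\psi),\qquad(a,b)\mapsto\bar a+T^{p^t-f}\,\bar b,
\]
where bars denote reduction modulo $p$.
\end{itemize}
The last map is equivariant because $\chi^p=\chi$.

\begin{Lemma}\label{lem:E}
The filtered lattice $\EE_f(\psi)$ is admissible and indecomposable. If $p^{t-1}<f<p^t$ and $f':=p^t+p^{t-1}-f$, then $\Fil\EE_f(\psi)\cong U_{q-f'}(\psi\chi^{1-f})$.
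\end{Lemma}
\begin{proof}
The case $f=p^t$ is clear, so let $p^{t-1}<f<p^t$ and $U:=U_{q-f}(\psi)$. The module $E'/pE$ has dimension $q-f'$ and is generated by $(T^{p^t-f},-1)$. This gives the last claim. Since $\gr$ and $\Fil$ are indecomposable, a non-trivial decomposition of $\EE_f(\psi)$ would make $U$ a direct summand of $E/pE$, which it is not.

Next, $\ker(\tr_{H_s}|_E)\to\ker(\tr_{H_s}|_U)$ is onto for every $s$. For $s<t$, the element $\tr_{H_s}$ kills $A_{t-1}(\psi)$, which maps onto $U$. For $s\ge t$, the target lies in $T^{p^t-f}U\cong A_t(\psi\chi^{1-f})/p$, and reduction modulo $p$ of an object of $\cA$ is an $\cA$-epimorphism. By \eqref{eqn:ext} it follows that $\widehat H^0(H_s,E')$ injects into $\widehat H^0(H_s,E)=0$.

Choose an exact sequence $0\to Z\to W[H]^r\to E'\to0$ of $W[H]$-modules. Then $H^1(H_s,Z)=0$ for all $s$. By \cite[Theorem~A]{TW}, a $W$-lattice for a cyclic $p$-group whose first cohomology vanishes on all subgroups is a permutation lattice. So $Z$ also embeds into a free module with cokernel a sum of lattices $W[H]/(\tr_{H_s})$. Schanuel's lemma, applied to the dual sequences, shows that $E'|_H$ lies in the class $\cA$ of $H$. Finally $E'$ is a direct summand of $\Ind_H^GE'$, as $p\nmid\#C$.
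\end{proof}

\section{Cyclic covers of the formal disc}\label{sec:local}
Fix $P\in X(k)$, write $G_P=H\rtimes C$ with $H=G_{P,1}$, and drop the index $P$ from $L,\fm,\theta,\eta,c$. We attach to $P$ a $k[G_P]$-module $N_P$ and a filtered $W[G_P]$-lattice $\LL_P$. If $G_{P,2}=1$, both are zero.

Otherwise, assume that $H$ is cyclic of order $q=p^n$, with lower jumps $l_1<\dots<l_n$, and use the notation of Section~\ref{sec:rep}. For $j=\sum_{t=1}^nj_tp^{t-1}$ with digits $0\le j_t<p$, put
\[
d_j:=\sum_{t=1}^nj_t\,p^{n-t}\,l_t.
\]
Let $K:=L^H$, and let $v$ be the normalized valuation of $L$. The basis in the next lemma is classical, and Lemma~\ref{lem:polar} is a local form of the computations in \cite{VM} and \cite{BCK}.

\begin{Lemma}\label{lem:d}
\begin{enumerate}
\item We have $0=d_0<d_1<\dots<d_{q-1}$, and these numbers are pairwise incongruent modulo $q$. Moreover $\theta^{d_j}=\chi^j$ on $C$.
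\item There is a $K$-basis $w_0,\dots,w_{q-1}$ of $L$ with $v(w_j)=-d_j$ and $T^jw_j\in k^\times$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The extension $L^{H_t}/L^{H_{t-1}}$ has jump $l_t$ \cite[IV, \S1]{Se}. So $p\nmid l_t$, and there is an Artin--Schreier generator $y_t$ with $\sigma^{p^{t-1}}y_t=y_t+1$ and $v(y_t)=-p^{n-t}l_t$. Put $w_j:=\prod_ty_t^{j_t}$. Applying the factors of $(\sigma-1)^j=\prod_t(\sigma^{p^{t-1}}-1)^{j_t}$ in the order $t=n,\dots,1$, we find $(\sigma-1)^jw_j=\prod_tj_t!$. This proves (2).

Since $p\nmid l_t$, the residue of $d_j$ modulo $q$ determines successively $j_n,\dots,j_1$. Hence
\begin{equation}\label{eqn:val}
v\Big(\sum_ja_jw_j\Big)=\min_j\,(v(a_j)-d_j)\qquad\text{for }a_j\in K.
\end{equation}
By (2), $Tw_j\in k^\times w_{j-1}+\sum_{i<j-1}Kw_i$. As $T$ raises valuations, we get $-d_j<v(Tw_j)\le-d_{j-1}$. Finally $\theta^{l_t}=\chi$ by \cite[IV, Proposition~9]{Se}, and $\chi^p=\chi$.
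\end{proof}

For each integer $i$ with $0<qi<d_{q-1}$, define $f(i)$ by $d_{f(i)-1}<qi<d_{f(i)}$. With $i$ running over these integers, put
\begin{equation}\label{eqn:LP}
\begin{gathered}
N_P:=\bigoplus_iU_{q-f(i)}(\eta^i),\\
\LL_P:=\bigoplus_i\EE_{f(i)}(\eta^i)\ \oplus\bigoplus_{f(i)\in\{1,p,p^2,\dots\}}\EE_{f(i)}(\eta^i)^\vee.
\end{gathered}
\end{equation}

\begin{Lemma}\label{lem:polar}
The $k[G_P]$-module $L/\fm$ is the direct sum of $N_P$ and a projective module.
\end{Lemma}
\begin{proof}
If $G_{P,2}=1$, then $\fm$ is a free $k[G_P]$-module by \cite[Theorem~1.1]{Ko}. So is $L$, and hence $L/\fm$ is projective.

In the cyclic case let $Q:=L/\fm$ and $\mathfrak a_j:=\{a\in K:v(a)>d_j\}$. We have $T^jL=\bigoplus_{i<q-j}Kw_i$. By \eqref{eqn:val}, the map $T^{q-1-j}$ induces an isomorphism
\[
T^jQ/T^{j+1}Q=T^jL/(T^{j+1}L+\fm\cap T^jL)\xrightarrow{\ \sim\ }K/\mathfrak a_{q-1-j}.
\]
For $0<b<q$, the multiplicity of $U_b(\psi)$ in $Q$ is that of $\psi\chi^{b-1}$ in the kernel of $T:T^{b-1}Q/T^bQ\to T^bQ/T^{b+1}Q$. The map $T^{q-b}$ identifies this kernel with $\mathfrak a_{q-b-1}/\mathfrak a_{q-b}$, and turns the character $\psi\chi^{b-1}$ into $\psi\chi^{q-1}=\psi$. The characters of $\mathfrak a_{q-b-1}/\mathfrak a_{q-b}$ are the $\eta^i$ with $f(i)=q-b$.
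\end{proof}

\begin{Lemma}\label{lem:selfdual}
The filtered lattice $\LL_P$ is admissible, $\gr\LL_P\cong N_P$ and $\Fil\LL_P\cong N_P^\vee$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:E} and the stability of $\cA$ under duality, only the last claim needs proof. The dual summands of $\LL_P$ account for the summands of $N_P^\vee$ with $f(i)$ a power of $p$.

Fix $1\le t\le n$. For $p^{t-1}\le j<p^t$ put $j^*:=p^t+p^{t-1}-1-j$. The digits of $j^*$ are $p-j_t$ in position $t$ and $p-1-j_s$ in positions $s<t$. Therefore
\[
d_j+d_{j^*}=qu_t,\qquad u_t:=l_1+\frac{l_2-l_1}p+\dots+\frac{l_t-l_{t-1}}{p^{t-1}}.
\]
The upper jump $u_t$ is an integer by the Hasse--Arf theorem, and $\eta^{u_t}=\chi^{j+j^*}=\chi$. Suppose that $p^{t-1}<f:=f(i)<p^t$. Taking $j=f-1$ and $j=f$, we see that $f(u_t-i)=f'$. So $i\mapsto u_t-i$ permutes such indices. By \eqref{eqn:dual} and Lemma~\ref{lem:E},
\[
U_{q-f'}(\eta^{u_t-i})^\vee\cong U_{q-f'}(\eta^i\chi^{f'-1})=U_{q-f'}(\eta^i\chi^{1-f})\cong\Fil\EE_f(\eta^i).\qedhere
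\]
\end{proof}

\begin{Lemma}\label{lem:brauer}
Let $\beta$ be the Brauer character of $[N_P]+\sum_{i=1}^c\frac ic[\Ind_C^{G_P}\eta^i]$, and let $\delta_P:=\sum_{i\ge0}(\#G_{P,i}-1)$. Then $\beta(1)=\delta_P/2+1$, and $\beta(g)=\theta(g)/(\theta(g)-1)$ for $1\ne g\in C$.
\end{Lemma}
\begin{proof}
Put $q:=\#H$, $\zeta:=\theta(g)$ and $\xi:=\zeta^q\ne1$. Note that $\sum_{i=1}^c\frac ic\,\xi^i=\xi/(\xi-1)$.

Suppose that $G_{P,2}=1$. Then $C$ acts freely on $H\setminus\{1\}$ by \cite[IV, Proposition~9]{Se}. Hence $\xi=\zeta$, and $\Ind_C^{G_P}\eta^i$ has character $\xi^i$ at $g$. Also $\delta_P=qc+q-2$ and $\beta(1)=q(c+1)/2$, as required.

In the cyclic case, the composition factors of $\Ind_C^{G_P}\eta^i$ are $\eta^i\chi^{-j}=\theta^{qi-d_j}$ for $0\le j<q$. Those of $U_{q-f(i)}(\eta^i)$ are the ones with $d_j>qi$. Since the $d_j$ represent all classes modulo $q$,
\begin{align*}
\beta(g)&=\sum_j\zeta^{-d_j}\Big(\sum_{i=1}^{\lfloor d_j/q\rfloor}\xi^i+\frac\xi{\xi-1}\Big)=\sum_j\frac{\zeta^{q\lfloor d_j/q\rfloor+q-d_j}}{\xi-1}\\
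&=\frac{\zeta+\dots+\zeta^q}{\zeta^q-1}=\frac\zeta{\zeta-1}.
\end{align*}
Using $d_j+d_{q-1-j}=d_{q-1}$, we similarly get
\[
\beta(1)=\sum_j\lfloor d_j/q\rfloor+q(c+1)/2=(d_{q-1}+qc+1)/2.
\]
It remains to note that $\delta_P=qc-1+d_{q-1}$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}
Let $S$ be as in Section~\ref{sec:notation}, and let $S_0\subset S$ be a set of orbit representatives. Choose any exact sequence of lattices $0\to W[S]/W\to R_0\to\Lambda\to0$ with $R_0$ projective, and put
\[
\Pi:=(g_Y-1)\,[W[G]]+\sum_{P\in S_0}\sum_{i=1}^{c_P}\frac i{c_P}\,[\Ind_{C_P}^G\eta_P^i].
\]

\begin{Theorem}\label{thm:formula}
Let $X$ be a $G$-curve over an algebraically closed field satisfying \eqref{eqn:C}. Then, with $\LL_P$ as in Section~\ref{sec:local},
\[
[\HH(X)]=\hyp\big([\Lambda]-[R_0]+\Pi\big)+\sum_{P\in S_0}[\Ind_{G_P}^G\LL_P].
\]
\end{Theorem}
\begin{proof}
Put $\LL:=\bigoplus_{P\in S_0}\Ind_{G_P}^G\LL_P$. By Lemma~\ref{lem:selfdual}, $\LL$ is admissible, $\gr\LL\cong\bigoplus_P\Ind_{G_P}^GN_P$ and $\Fil\LL\cong(\gr\LL)^\vee$. We claim that
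\begin{equation}\label{eqn:coherent}
[H^1(X,\cO_X(-S))]-[\gr\LL]=\Pi\otimes_Wk.
\end{equation}
By Lemmas~\ref{lem:global}~(2) and \ref{lem:polar} and the Krull--Schmidt--Azumaya theorem, the two modules on the left have the same non-projective indecomposable summands, with multiplicities. So both sides are combinations of projective modules, and it suffices to compare Brauer characters.

By the Riemann--Roch and Riemann--Hurwitz formulas, $H^1(X,\cO_X(-S))$ has dimension $\#G\cdot(g_Y-1)+\sum_{P\in S}(\delta_P/2+1)$. By the coherent Lefschetz formula \cite{Do}, its Brauer character at a $p$-regular $g\ne1$ is
\[
\sum_{P:\,gP=P}\frac{\theta_P(g)}{\theta_P(g)-1}.
\]
Every $p$-regular element of $G_P$ is conjugate into $C_P$. Hence \eqref{eqn:coherent} follows from Lemma~\ref{lem:brauer} and the formula for induced characters.

In particular $\Pi$ is an integral combination of projective lattices. Let $R$ be as in Lemma~\ref{lem:global}~(1), and write $\Pi-[R]=[R_1]-[R_2]$ with $R_1,R_2$ projective. Then \eqref{eqn:coherent} becomes
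\[
N(X)\oplus R_2/p\cong\gr\LL\oplus R_1/p.
\]
The right side is $\cA$-presented, hence so is $N(X)$ by Lemma~\ref{lem:schanuel}~(1). By Lemma~\ref{lem:trace} we may apply Proposition~\ref{prop:V} to $M_{ll}$, and so $\HH_{ll}(X)$ is admissible.

Now $\HH_{ll}(X)\oplus\hyp(R_2)$ and $\LL\oplus\hyp(R_1)$ are admissible and have isomorphic $\gr$. For each of them $\Fil$ is dual to $\gr$. By Lemma~\ref{lem:schanuel}~(2) they are isomorphic, that is,
\[
[\HH_{ll}(X)]=[\LL]+\hyp(\Pi-[R]).
\]
Schanuel's lemma for the duals of the two sequences starting with $W[S]/W$ gives $[M_{et}]=[\Lambda]-[R_0]+[R]$. We conclude by \eqref{eqn:slopes}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Assume first that $k=\bar k$. On each curve take for $S$ the ramified points together with one free orbit. The genus of $Y$ is given by the Riemann--Hurwitz formula. So the right side of Theorem~\ref{thm:formula} is the same for $X$ and $X'$, and $\HH(X)\cong\HH(X')$. This is (2), and (1) follows by reduction.

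For other fields we use the Noether--Deuring argument. Let $k$ be perfect. The module $\Hom(\HH(X),\HH(X'))$ commutes with the flat base change to $W(\bar k)$. A morphism is invertible exactly when its determinant is non-zero modulo $p$, because the two filtrations have the same dimension. So an isomorphism exists over $W(k')$ for some extension $k'/k$ of finite degree $d$. Restricting scalars gives $\HH(X)^d\cong\HH(X')^d$, and (2) follows from the Krull--Schmidt theorem. The same argument, applied to $k[G]$-modules with a submodule, proves (1) over any field.

For (3), identify $\HH(X')$ with $\HH(X)$ by (2), and let $\langle\,,\rangle$ and $\langle\,,\rangle'$ be the two cup products. Then $\langle a,b\rangle'=\langle\gamma a,b\rangle$ for a $W[G]$-automorphism $\gamma$. It is self-adjoint, since both forms are alternating. It preserves the filtration, which is Lagrangian for both forms. The finite commutative $W$-algebra $W[\gamma]$ is a product of complete local rings with residue field $k$, and $\gamma$ is a unit in it. As $p>2$ and $k=\bar k$, Hensel's lemma gives $\epsilon\in W[\gamma]$ with $\epsilon^2=\gamma$. Then $\epsilon$ is an automorphism of $\HH(X)$, and $\langle a,b\rangle'=\langle\epsilon a,\epsilon b\rangle$.
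\end{proof}

\begin{Remark}
For a $\ZZ/p^n$-cover of $\PP^1$ with a single ramified point $P$, the formula reads $\HH(X)\cong\LL_P$. Take for instance $G=\ZZ/9$ with lower jumps $2$ and $14$. The numbers $d_j$ are $0,6,12,14,20,26,28,34,40$. Omitting the trivial characters, we get $\HH(X)\cong\EE_2\oplus\EE_4\oplus\EE_6\oplus\EE_8$. The first summand reduces to the indecomposable sequence $0\to U_7\to U_8\oplus U_6\to U_7\to0$. So in general no decomposition of $H^1_{dR}(X)$ into Jordan blocks is compatible with the Hodge filtration.
\end{Remark}

\section{Covers with non-cyclic Sylow subgroup}\label{sec:noncyclic}
The following argument uses the idea of \cite{Gind}: a family of local $(\ZZ/p)^2$-actions is placed inside global $G$-covers.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~\textup{(1)}]
One direction is Main Theorem. Suppose that a $p$-Sylow subgroup $\Gamma$ of $G$ is not cyclic, and choose a quotient $\bar\Gamma=\Gamma/D\cong(\ZZ/p)^2$. We find two $G$-curves with the same genus and ramification data, but with non-isomorphic modules $H^1(X,\cO_X)$. Assume first that $k$ is uncountable.

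For $\lambda\in k\setminus\FF_p$ and $m:=p^2+1$, consider the curve
\[
x^m=\prod_{a\in\FF_p+\lambda\FF_p}(y-a),
\]
on which two fixed generators of $\bar\Gamma$ act by $y\mapsto y+1$ and $y\mapsto y+\lambda$. Its only ramified point is the point $\infty$, which is fixed by $\bar\Gamma$. Its holomorphic forms have the basis $y^{i-1}x^{-j}dy$, where $0<j<m$ and $0<mi<p^2j$. Hence $x^{-3}dy$ and $yx^{-3}dy$ span an eigenspace of $\mu_m$, which is a $k[\bar\Gamma]$-direct summand. Its dual $B_\lambda$ is indecomposable and not projective, and its annihilator determines $\lambda$.

By Lemma~\ref{lem:global}~(2) with $S=\{\infty\}$, the module $B_\lambda$ is a summand of $L_\infty/\fm_\infty$. Let $Z$ be any $\bar\Gamma$-curve having a fixed point with the local action $L_\infty$. By Lemma~\ref{lem:global} again, $B_\lambda$ is a summand of the direct sum of $N(Z)$ and a projective module, hence of $N(Z)$.

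The maximal pro-$p$ Galois group of $L_\infty^{\bar\Gamma}\cong k((t))$ is free of infinite rank \cite[II, \S2.2]{SeG}. So $L_\infty$ embeds in a $\Gamma$-extension $L$ with $L^D=L_\infty$. Embed $G$ in a symmetric group $\mathfrak S_r$. At one place of $k(t)$ prescribe the homomorphism from the local Galois group to $\mathfrak S_r$ given by $L$. At further places prescribe surjections onto each cyclic subgroup of $\mathfrak S_r$; these exist by Kummer and Artin--Schreier--Witt theory. By weak approximation and Krasner's lemma, some separable polynomial of degree $r$ over $k(t)$ induces all the corresponding \'etale algebras. Its Galois group meets every conjugacy class of $\mathfrak S_r$, so it is $\mathfrak S_r$ by Jordan's lemma. Its splitting field thus defines a $G$-curve $X_\lambda$ having a point with stabilizer $\Gamma$ and local action $L$.

Take $Z=X_\lambda/D$. Lemma~\ref{lem:trace}, applied to the group $\Gamma$, shows that $B_\lambda$ is a summand of $\tr_DH^1(X_\lambda,\cO_{X_\lambda})$. Hence the $k[G]$-modules $H^1(X_\lambda,\cO_{X_\lambda})$ fall into uncountably many isomorphism classes. There are only countably many possible genera and ramification data, so the required pair exists.

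If $k$ is countable, take such a pair over an uncountable algebraically closed extension. Spread it out over an integral $k$-variety, so that the ramification data are constant on the fibres. The scheme of equivariant isomorphisms between the two bundles $H^1(\cO)$ is of finite type and has empty generic fibre. By Chevalley's theorem its fibre over some $k$-point is empty too.
\end{proof}

\section{An example -- the cup product of a $\ZZ/8$-cover}\label{sec:example}
Let $p=2$ and $\lambda\in k^\times$. Put $e:=(1+\lambda)x+\lambda^2x^2$, and write $\Delta:=\sigma-1$. We build a tower $k[x]=B_0\subset B_1\subset B_2\subset B_3$ of \'etale quadratic extensions by adjoining $y$, $w$ and $z$:
\begin{align*}
y^2+y&=x,&\sigma y&=y+1,\\
w^2+w&=ye,&\sigma w&=w+y+\lambda x,\\
z^2+z&=a:=a_0+x^u,&\sigma z&=z+c.
\end{align*}
Here $c:=yw$ has trace $1$ over $B_0$. So $c^2+c$ has trace $0$, and we fix $a_0\in B_2$ with $\Delta a_0=c^2+c$. The integer $u$ is odd and sufficiently large. We have $\sigma^2w=w+1$ and $\sigma^4z=z+1$, so we obtain a $\ZZ/8$-cover $X_\lambda\to\PP^1$ branched only at infinity.

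The first two lower jumps are $1$ and $5$, with upper jumps $1$ and $3$. Adding $x^u$ to $a_0$ twists a fixed cover by a quadratic character of jump $u$. So the last upper jump is $u$, and the last lower jump is $4u-7$. Thus for any two values of $\lambda$ and large $u$, the curves have the same genus and ramification data. Theorem~\ref{thm:sharp}~(2) is therefore a consequence of the following.

\begin{Proposition}
For large odd $u$, the equality $\xi\cup\sigma\xi=0$ holds for all $\xi\in H^1_{dR}(X_\lambda)$ with $\Delta\xi\in H^0(X_\lambda,\Omega_{X_\lambda})$ if and only if $\lambda=1$.
\end{Proposition}
\begin{proof}
Let $K_0\subset\dots\subset K_3$ be the completions at infinity, with normalized valuations $v_i$, and let $\fm$ be the valuation ideal of $K_3$. Residues are $\sigma$-invariant, compatible with traces, and zero on exact forms.

\emph{Step 1: reduction to a residue.} A class $\xi$ is represented by a pair $(h,\omega)\in K_3\times\Omega_{B_3}$ such that $\omega':=\omega-dh$ is regular at infinity. Its image in $H^1(\cO)=K_3/(B_3\oplus\fm)$ is the class of $h$. Suppose that $\Delta\xi$ is holomorphic. Then $\Delta h\in B_3\oplus\fm$, and the component in $B_3$ has trace zero, so it lies in $\Delta B_3$. After changing the representative we may assume that $r:=\Delta h\in\fm$. Conversely, every $r\in\fm$ with $\tr_{K_3/K_0}r=0$ arises in this way.

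The class $\Delta\xi$ is the form $\Delta\omega$, and $\res(h\,\Delta\omega')=\res((\sigma^{-1}h-h)\,\omega')=0$. Since the cup product is alternating and induces the Serre pairing,
\[
\xi\cup\sigma\xi=\xi\cup\Delta\xi=\res_{K_3}(h\,dr).
\]

\emph{Step 2: descent to $K_2$.} Write $h=h_0+h_1z$ and $r=r_0+r_1z$ over $K_2$. Then $r_1=\Delta h_1$, $r_0=\Delta h_0+c\,\sigma h_1$, and
\[
\tr_{K_3/K_2}(h\,dr)=h_0\,dr_1+h_1\,dr_0+h_1\,dr_1+h_1r_1\,da.
\]
We have $\res(h_0\,dr_1)=\res(\Delta h_0\,d\sigma h_1)$, and $h_1^2\,da$ is exact. Therefore $\xi\cup\sigma\xi=\res_{K_2}(r_0\,dr_1)+\Phi(h_1)$, where
\[
\Phi(g):=\res_{K_2}\big(g\,d\Delta g+c\,\sigma(g\,dg)+g\,\sigma(g)\,da\big).
\]
Adding $\kappa\in K_0$ to $g$ does not change $\Phi(g)$. Indeed, the three terms change respectively by $0$, by $\res(\kappa\,\sigma(g)\,dc)+\res_{K_0}(\kappa\,d\kappa)$, and by $\res(\kappa\,\sigma(g)\,d\Delta a)$. These add up to zero, since $d\Delta a=dc$ and $\res(\kappa\,d\kappa)=0$.

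The different exponent of $K_3/K_2$ is $4u-6$, so $\tr_{K_3/K_2}\fm=\{v_2\ge2u-3\}$ by \cite[V, \S3]{Se}. Hence $r_1=\tr_{K_3/K_2}r$ ranges exactly over the elements of $K_2$ with
\begin{equation}\label{eqn:r1}
v_2(r_1)\ge2u-3,\qquad\tr_{K_2/K_0}r_1=0.
\end{equation}
As $v_3(z)=-4u$, we have $v_2(r_0)\ge-3$, and so $\res(r_0\,dr_1)=0$ for large $u$. A fixed $K_0$-linear section of $\Delta:K_2\to\Delta K_2$ provides $g\in h_1+K_0$ with $v_2(g)\ge2u-\nu$, where $\nu$ is independent of $u$ and $r$. For large $u$, only the term containing $x^u$ contributes to $\Phi(g)$. Since $r_1\,dr_1=d(g\,\sigma g)+\Delta(g\,dg)$, we obtain
\[
\xi\cup\sigma\xi=\res_{K_2}\big(g\,\sigma(g)\,d(x^u)\big)=\res_{K_2}(x^ur_1\,dr_1).
\]

\emph{Step 3: evaluation.} The trace condition in \eqref{eqn:r1} says that $r_1=\alpha+\beta y+\gamma w$ with $\alpha,\beta,\gamma\in K_0$. We have $v_2(y)=-2$ and $v_2(w)=-5$, and $u$ is odd. So the valuation condition gives $v_0(\beta),v_0(\gamma)\ge(u+1)/2$, and it allows the coefficient $\gamma_0$ of $x^{-(u+1)/2}$ in $\gamma$ to be arbitrary. Now
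\begin{align*}
\tr_{K_2/K_1}(r_1\,dr_1)&=d\big((\alpha+\beta y)\gamma\big)+\gamma\,d\gamma+\gamma^2\,d(ye),\\
\tr_{K_2/K_0}(r_1\,dr_1)&=d(\beta\gamma)+(1+\lambda)\gamma^2\,dx.
\end{align*}
As $v_0(\beta\gamma)>u$, it follows that $\xi\cup\sigma\xi=(1+\lambda)\gamma_0^2$.
\end{proof}

\end{document}
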